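\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\spn}{span}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title{Infinite powers and countable dense homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove in ZFC that every separable metrizable space $X$ is a closed subspace of a separable metrizable group $G$ such that $G^\kappa$ is countable dense homogeneous whenever $1\leq\kappa<\pp$. If $X$ is zero-dimensional then so is $G$. Hence every non-empty subspace of $2^\omega$ is a retract of an infinite power that is both h-homogeneous and countable dense homogeneous. We deduce that a problem of Fitzpatrick and Zhou (for which $X\subseteq 2^\omega$ is $X^\omega$ countable dense homogeneous?) has no answer in terms of the closed subspaces of $X$. Then we construct a countable dense homogeneous subgroup of $2^\omega$ that is a Bernstein set. This removes Martin's Axiom from a theorem of Baldwin and Beaudoin, and refutes a conjecture of Agostini, Medini and Zdomskyy. An appendix answers a question of Medini on the factors of h-homogeneous spaces.
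\end{abstract}

\maketitle

Spaces are separable and metrizable, with the exception of uncountable powers and of the spaces in Appendix A. Groups are topological groups. No axioms beyond ZFC are used. Our references for topology are \cite{engelking} and \cite{kechris}. We write $X\cong Y$ when $X$ and $Y$ are homeomorphic.

\begin{definition}
A separable space $X$ is \emph{countable dense homogeneous} (briefly, CDH) if for all countable dense subsets $D$ and $E$ of $X$ there is a homeomorphism $h$ of $X$ with $h[D]=E$. A space is \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subsets.
\end{definition}

The Cantor set has both properties, while the rationals only have the second. A space is \emph{crowded} if it is non-empty and has no isolated points, and \emph{completely Baire} if all its closed subspaces are Baire. A subset of $2^\omega$ is a \emph{Bernstein set} if both it and its complement meet every copy of the Cantor set in $2^\omega$. Bernstein sets are crowded and Baire.

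We denote by $\pp$ the least size of a family of subsets of $\omega$ whose finite intersections are infinite, but which has no infinite pseudointersection. We will use the following facts (see \cite{blass}). The cardinal $\pp$ is regular and $\omega_1\leq\pp\leq\bb\leq\cc$, where $\bb$ is the bounding number. If $\omega\leq\kappa<\pp$ then $2^\kappa=\cc$, hence $\kappa<\mathrm{cf}(\cc)$.

\section{Closed subspaces of CDH powers}

In Problem 387 of \emph{Open problems in topology}, Fitzpatrick and Zhou asked for which $X\subseteq 2^\omega$ the power $X^\omega$ is homogeneous, and for which it is CDH (see \cite{fitzpatrickzhou}). Lawrence showed in \cite{lawrence} that $X^\omega$ is always homogeneous. Dow and Pearl extended this to all zero-dimensional first-countable spaces in \cite{dowpearl}, and Medini used their theorem in \cite{medini1} to study the h-homogeneity of such powers.

The second half of the problem has proved more resistant. Hru\v{s}\'ak and Zamora Avil\'es showed that $X$ must be Baire if $X^\omega$ is CDH, and that for Borel $X\subseteq 2^\omega$ the power is CDH exactly when $X$ is Polish (see Theorems 3.1 and 3.2 in \cite{hrusakzamora}). Medini extended the latter result to coanalytic spaces. He also showed that $X^\omega$ is CDH if every countable subset of $X\subseteq 2^\omega$ lies in a Polish subspace of $X$ (see Theorems 4.5 and 9.4 in \cite{medini2}). Further examples are the non-meager P-filters (see \cite{hernandezhrusak}), which are precisely the CDH filters (see \cite{kunenmedinizdomskyy}). In all these positive results $X$ is completely Baire, so it cannot even contain a closed copy of $\mathbb{Q}$. See \cite{hrusakvanmill} for a survey.

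Our main result is that in general there is no restriction at all on closed subspaces.

\begin{theorem}\label{main}
For every space $X$ there exists a dense linear subspace $G$ of $\ell_2$ such that $G$ contains a closed copy of $X$ and $G^\kappa$ is CDH whenever $1\leq\kappa<\pp$. If $X$ is zero-dimensional then there exists a dense subgroup $G$ of $2^\omega$ with the same properties.
\end{theorem}

A homeomorphism that moves every point by an element of a subgroup $G$ restricts to a homeomorphism of $G$. This observation was applied to filters in \cite{medinimilovich} and \cite{hernandezhrusak}. We will use it by putting into $G$ the closed spans of many null sequences (for groups that contain the sums of many series, see also \cite{burzyk}). The difficulty is to do this $\cc$ times without adding any point to the closure of $X$. In ZFC, fewer than $\cc$ nowhere dense sets might cover the whole space, so the usual genericity arguments are not available. Lemma \ref{selection} will take their place.

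The two cases will be treated together. Let $V$ be one of the following.
\begin{itemize}
\item The real vector space $\ell_2$. In this case, $w_n$ is $2^{-n}$ times the $n$-th unit vector.
\item The vector space $2^\omega$ over the field with two elements, where $\|0\|=0$ and $\|x\|=2^{-\min\{n:x(n)=1\}}$ for $x\neq 0$. In this case, $w_n$ is the $n$-th unit vector, and the scalars $0$ and $1$ have absolute values $0$ and $1$.
\end{itemize}
In both cases $\|x-y\|$ is a complete metric, $\|w_n\|=2^{-n}$, and every $x\in V$ has a unique expansion $x=\sum_{n\in\omega}a_nw_n$, in which $|a_n|\leq 2^n\|x\|$. Given $A\subseteq\omega$, let $V_A$ be the closed span of $\{w_n:n\in A\}$, that is, the set of vectors supported in $A$. Let
$$
O_n=\{x\in V:\|x-w_n\|<4^{-n-1}\}.
$$
Dimensions, sums and direct sums of vector spaces are always meant in the algebraic sense.

By a \emph{contraction} we mean a $1/2$-Lipschitz function $\varphi:V\longrightarrow V$. For such $\varphi$, the function $g=\id+\varphi$ is a homeomorphism of $V$. Indeed, $g$ is onto by Banach's fixed point theorem, and $\|g(u)-g(v)\|\geq\|u-v\|/2$. The first lemma is the classical principle of small perturbations.

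\begin{lemma}\label{perturbation}
Assume that $A\subseteq\omega$ and $z_n\in O_n$ for $n\in A$. Then there exists a linear homeomorphism $T$ of $V$ such that $T(w_n)=z_n$ for every $n\in A$.
\end{lemma}

\begin{proof}
Given $x=\sum_n a_nw_n$, let $\varphi(x)=\sum_{n\in A}a_n(z_n-w_n)$. Then $\varphi$ is linear and $\|\varphi(x)\|\leq\sum_n 2^n4^{-n-1}\|x\|=\|x\|/2$. Let $T=\id+\varphi$.
\end{proof}

\begin{definition}
Let $A\subseteq\omega$. A linear subspace of $V$ has \emph{type $A$} if it is the closed span of $\{z_n:n\in B\}$ for some $B\subseteq A$ and some choice of $z_n\in O_n$.
\end{definition}

\begin{lemma}\label{dimension}
Assume that $|I|<\cc$, that the sets $A_i\subseteq\omega$ for $i\in I$ are pairwise almost disjoint, and that each $L_i$ has type $A_i$. Let $S\subseteq V$ have size less than $\cc$. Then the vector space
$$
\Big\{\langle x_i:i\in I\rangle\in\bigoplus_{i\in I}L_i:\sum_{i\in I}x_i\in\spn(S)\Big\}
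$$
has dimension less than $\cc$.
\end{lemma}

\begin{proof}
Let $\sigma:\bigoplus_{i\in I}L_i\longrightarrow V$ be the sum map, and fix a finite $F\subseteq I$. After discarding finitely many generators of each $L_i$ with $i\in F$, the remaining ones are indexed by pairwise disjoint sets $B_i\subseteq A_i$. Their closed span $L_i'$ has finite codimension in $L_i$. By Lemma \ref{perturbation}, there is a single linear homeomorphism $T$ such that $L_i'=T[V_{B_i}]$ for all $i\in F$. So $\sigma$ is injective on $\bigoplus_{i\in F}L_i'$. Hence the kernel of $\sigma$ meets $\bigoplus_{i\in F}L_i$ in a finite-dimensional space.

It follows that the kernel of $\sigma$ has dimension at most $|I|+\omega$. Therefore $\sigma^{-1}[\spn(S)]$ has dimension at most $|I|+|S|+\omega$.
\end{proof}

We will say that a sequence $\langle z_j:j\in\omega\rangle$ \emph{visits} a family $\DDD$ if all its terms belong to $\bigcup\DDD$ and every element of $\DDD$ contains $z_j$ for infinitely many $j$.

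\begin{lemma}\label{selection}
Under the assumptions of Lemma \ref{dimension}, let $W=\spn(S)+\sum_{i\in I}L_i$. Let $1\leq\kappa<\pp$, and let $B_\xi$ for $\xi<\kappa$ be infinite subsets of $\omega$ that are almost disjoint from each other and from every $A_i$. Let $\DDD$ be a non-empty countable family of countable dense subsets of $V^\kappa$.

Then there exist a sequence $\langle z_j:j\in\omega\rangle$ that visits $\DDD$ and numbers $k_\xi\in\omega$ such that the following conditions hold, where $Z_\xi=\{z_j(\xi):j\geq k_\xi\}$ and $M_\xi$ is the closed span of $Z_\xi$.
\begin{enumerate}
\item For every $\xi<\kappa$ there are distinct $n_j\in B_\xi$ such that $z_j(\xi)\in O_{n_j}$ for $j\geq k_\xi$. In particular, $M_\xi$ has type $B_\xi$ and $\sum_j\|z_j(\xi)\|<\infty$.
\item $W\cap\sum_{\xi<\kappa}M_\xi\subseteq\spn(\bigcup_{\xi<\kappa}Z_\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
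We will build a binary tree of vectors all of whose branches satisfy (1), then show that some branch satisfies (2). Let $\DDD=\{D_j:j\in\omega\}$, where each element is listed infinitely often. Fix injections $\nu_\xi:2^{<\omega}\longrightarrow B_\xi$, and set
$$
U_{s,\xi}=\{x\in V^\kappa:x(\xi)\in O_{\nu_\xi(s)}\}.
$$
For a fixed $s\in 2^{<\omega}$, any finitely many of the sets $U_{s,\xi}$ have a non-empty open intersection, which contains infinitely many points of $D_{|s|}$. Since $\kappa<\pp$, there are $y_{s,m}\in D_{|s|}$ for $m\in\omega$ and numbers $f_\xi(s)$ such that $y_{s,m}\in U_{s,\xi}$ whenever $m\geq f_\xi(s)$. Since $\kappa<\bb$, there are $f:2^{<\omega}\longrightarrow\omega$ and numbers $k_\xi$ such that $f(s)\geq f_\xi(s)$ whenever $|s|\geq k_\xi$. Let $y_s=y_{s,f(s)}$. Then $y_s(\xi)\in O_{\nu_\xi(s)}$ whenever $|s|\geq k_\xi$.

Let $P_\xi$ be the closed span of $\{y_s(\xi):|s|\geq k_\xi\}$, which has type $B_\xi$. Consider
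$$
R=\Big\{\langle x_\xi:\xi<\kappa\rangle\in\bigoplus_{\xi<\kappa}P_\xi:\sum_{\xi<\kappa}x_\xi\in W\Big\}.
$$
This is a projection of the space obtained by applying Lemma \ref{dimension} to the $L_i$ and the $P_\xi$ together. So $\dim R<\cc$. Let $R_\xi\subseteq P_\xi$ be the $\xi$-th projection of $R$.

Given $t\in 2^\omega$, let $Z^t_\xi=\{y_{t\upharpoonright j}(\xi):j\geq k_\xi\}$. Say that $t$ is \emph{bad for $\xi$} if some $x_t\in R_\xi$ lies in the closed span of $Z^t_\xi$ but not in its span. Fix $\xi$, and use Lemma \ref{perturbation} to get $T$ such that $T(w_{\nu_\xi(s)})=y_s(\xi)$ whenever $|s|\geq k_\xi$. If $t$ is bad for $\xi$ then the support of $T^{-1}(x_t)$ is an infinite subset of $\{\nu_\xi(t\upharpoonright j):j\in\omega\}$. These sets are almost disjoint for distinct $t$, so the vectors $x_t$ are linearly independent. Hence at most $\dim R$ branches are bad for $\xi$.

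Since $\kappa\cdot\dim R<\cc$, some $t$ is not bad for any $\xi$. Let $z_j=y_{t\upharpoonright j}$. This sequence visits $\DDD$ and satisfies (1). If a finite sum $\sum_\xi x_\xi$ with $x_\xi\in M_\xi$ belongs to $W$, then each $x_\xi$ belongs to $R_\xi$, hence to $\spn(Z_\xi)$. So (2) holds as well.
\end{proof}

Next we turn such sequences into homeomorphisms. Fix a countable family $\BBB$ of scalar-valued functions on $V$ as follows. If $V=2^\omega$, take the characteristic functions of the clopen sets. If $V=\ell_2$, take the functions $u\mapsto\max\{0,\min\{1,2-n\|u-q\|\}\}$, where $n\in\omega$ and $q$ ranges over a countable dense set. Given a finite $F\subseteq V$ and $u\in V\setminus F$, some $\gamma\in\BBB$ is equal to $0$ on $F$ and to $1$ on a neighborhood of $u$. Furthermore, for every $\gamma\in\BBB$ there is a constant $c(\gamma)$ such that
$$
\|\gamma(u)z-\gamma(v)z\|\leq c(\gamma)\,\|z\|\,\|u-v\|
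$$
for all $u,v,z\in V$.

Let $\pi:V^\kappa\longrightarrow V$ be the projection on the coordinate $0$. Call a continuous $\varphi:V\longrightarrow V^\kappa$ \emph{admissible} if $\pi\circ\varphi$ is a contraction. In this case $g=\id+\pi\circ\varphi$ is a homeomorphism of $V$, and
$$
h_\varphi(x)=x+\varphi(\pi(x))
$$
satisfies $\pi\circ h_\varphi=g\circ\pi$. It follows that $h_\varphi$ is a homeomorphism of $V^\kappa$, with inverse $y\mapsto y-\varphi(g^{-1}(\pi(y)))$. If $G$ is a subgroup of $V$ and $\varphi$ takes values in $G^\kappa$, these formulas show that $h_\varphi[G^\kappa]=G^\kappa$.

\begin{lemma}\label{backandforth}
Let $G$ be a linear subspace of $V$ and let $\kappa\geq 1$. Assume that $D,E\subseteq G^\kappa$ are countable and dense in $V^\kappa$, and that $\pi$ is injective on each of them. Then there exists a non-empty countable family $\DDD$ of countable dense subsets of $V^\kappa$, all contained in $G^\kappa$, with the following property.

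If $\langle z_j:j\in\omega\rangle$ visits $\DDD$ and $\sum_j\|z_j(\xi)\|<\infty$ for every $\xi<\kappa$, then there exist $j_0<j_1<\cdots$ and $\gamma_n\in\BBB$ such that $\varphi(u)=\sum_{n\in\omega}\gamma_n(u)z_{j_n}$ is admissible and $h_\varphi[D]=E$.
\end{lemma}

\begin{proof}
Let $H$ be a countable subgroup of $G^\kappa$ that contains $D\cup E$ and is closed under the operations $(x,z)\mapsto\gamma(\pi(x))z$ for $\gamma\in\BBB$. Let $\Phi$ be the countable set of those admissible functions that are finite sums of functions $u\mapsto\gamma(u)z$, where $\gamma\in\BBB$ and $z\in H$. Let $\DDD$ consist of the sets
$$
E-h_\psi(d)\quad\textrm{and}\quad e-h_\psi[D],
$$
where $\psi\in\Phi$, $d\in D$ and $e\in E$. They are dense in $V^\kappa$ and contained in $H$.

Let $\langle z_j:j\in\omega\rangle$ be as in the statement, and notice that it converges to $0$. Fix enumerations of $D$ and $E$. We will recursively choose $d_n\in D$, $e_n\in E$, $\gamma_n\in\BBB$ and increasing $j_n$. Write $\varphi_n(u)=\sum_{i<n}\gamma_i(u)z_{j_i}$ and $h_n=h_{\varphi_n}$. The requirements are the following.
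\begin{enumerate}
\item[(a)] $c(\gamma_n)\|\pi(z_{j_n})\|\leq 2^{-n-2}$.
\item[(b)] $\gamma_n(\pi(d_n))=1$, and $\gamma_n(\pi(d_i))=0$ for $i<n$.
\item[(c)] $z_{j_n}=e_n-h_n(d_n)$.
\end{enumerate}
Assume that they hold below $n$. Then $\varphi_n\in\Phi$ and $h_n(d_i)=e_i$ for $i<n$. If $n$ is even, let $p=d_n$ be the first element of $D\setminus\{d_i:i<n\}$. If $n$ is odd, let $e_n$ be the first element of $E\setminus\{e_i:i<n\}$ and let $p=h_n^{-1}(e_n)$. In both cases $\pi(p)\neq\pi(d_i)$ for $i<n$. In the odd case, this is because equality would give $\pi(e_n)=\pi(e_i)$. Choose $\gamma_n\in\BBB$ that is equal to $1$ on a neighborhood of $\pi(p)$ and vanishes at $\pi(d_i)$ for $i<n$.

If $n$ is even, there are arbitrarily large $j_n$ such that $z_{j_n}\in E-h_n(d_n)$. Take one that is large enough for (a), and define $e_n$ by (c). If $n$ is odd, there are arbitrarily large $j_n$ such that $d_n=h_n^{-1}(e_n-z_{j_n})$ belongs to $D$. These points converge to $p$, so (a), (b) and (c) hold if $j_n$ is large enough.

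The series that defines $\varphi$ converges uniformly in each coordinate, so $\varphi$ is continuous. It is admissible by (a), and $h_\varphi(d_n)=e_n$ for every $n$ by (b) and (c). Since $D=\{d_n:n\in\omega\}$ and $E=\{e_n:n\in\omega\}$, we are done.
\end{proof}

\begin{theorem}\label{trace}
Let $K=V_{\{2n:n\in\omega\}}$, and let $F$ be any linear subspace of $K$. Then there exists a dense linear subspace $G$ of $V$ such that $G\cap K=F$ and $G^\kappa$ is CDH whenever $1\leq\kappa<\pp$.
\end{theorem}

\begin{proof}
Consider the triples $(\kappa,D,E)$ such that $1\leq\kappa<\pp$ and $D,E$ are countable dense subsets of $V^\kappa$ on each of which $\pi$ is injective. There are $\cc$ of them. List them as $(\kappa_\alpha,D_\alpha,E_\alpha)$ for $\alpha<\cc$, so that each appears cofinally often. Fix pairwise almost disjoint infinite sets $B_{\alpha,\xi}\subseteq\{4n+3:n\in\omega\}$ for $\alpha<\cc$ and $\xi<\kappa_\alpha$.

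Let $K'=V_{\{4n+1:n\in\omega\}}$. Then $K+K'=V_A$, where $A=\omega\setminus\{4n+3:n\in\omega\}$. The sum of $V_A$ and a finite-dimensional space is nowhere dense. So there is a countable dense $Q\subseteq V$ that is linearly independent modulo $V_A$. We will recursively choose subspaces $M_{\alpha,\xi}$ of type $B_{\alpha,\xi}$ so that
$$
G_\alpha=F+K'+\spn(Q)+\sum_{\beta<\alpha,\ \xi<\kappa_\beta}M_{\beta,\xi}
$$
satisfies $G_\alpha\cap K=F$ for every $\alpha\leq\cc$. This holds for $\alpha=0$, and it is preserved at limit stages.

At stage $\alpha<\cc$, write $\kappa=\kappa_\alpha$. If $D_\alpha\cup E_\alpha\nsubseteq G_\alpha^\kappa$, let each $M_{\alpha,\xi}=\{0\}$. Otherwise, let $\DDD$ be given by Lemma \ref{backandforth} for $G_\alpha$, $D_\alpha$ and $E_\alpha$. Set
$$
W=G_\alpha+K=\spn(Q)+V_A+\sum_{\beta<\alpha,\ \xi<\kappa_\beta}M_{\beta,\xi}.
$$
There are fewer than $\cc$ summands: this is clear if $\pp<\cc$, and it follows from the regularity of $\pp$ if $\pp=\cc$. So Lemma \ref{selection} applies to $W$, $\DDD$ and the sets $B_{\alpha,\xi}$. It yields a sequence $\langle z_j:j\in\omega\rangle$ in $G_\alpha^\kappa$ and subspaces $M_{\alpha,\xi}$.

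To see that $G_{\alpha+1}\cap K=F$, assume that $a+x\in K$, where $a\in G_\alpha$ and $x\in\sum_\xi M_{\alpha,\xi}$. Then $x\in W$. By condition (2) of Lemma \ref{selection}, $x$ is a finite linear combination of vectors $z_j(\xi)$, so $x\in G_\alpha$. Therefore $a+x\in G_\alpha\cap K=F$.

Lemma \ref{backandforth} now gives an admissible $\varphi$ such that $h_\varphi[D_\alpha]=E_\alpha$. The $\xi$-th coordinate of $\varphi(u)$ is the sum of a series whose terms belong to $G_\alpha$, and all but finitely many of them belong to the closed subspace $M_{\alpha,\xi}$. So $\varphi$ takes values in $G_{\alpha+1}^\kappa$. Hence $h_\varphi$ will restrict to a homeomorphism of $G^\kappa$, where $G=G_\cc$.

It remains to check that $G^\kappa$ is CDH for $1\leq\kappa<\pp$. Let $D$ and $E$ be countable dense subsets of $G^\kappa$. Write $x'=x\upharpoonright(\kappa\setminus\{0\})$. The bounded continuous functions $f:V^{\kappa\setminus\{0\}}\longrightarrow K'$ form a complete metric space under the uniform metric. Given distinct $x,y\in D$, the condition
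$$
x(0)+f(x')\neq y(0)+f(y')
$$
defines an open set of such functions. If $x'=y'$ then it always holds. If $x(\xi)\neq y(\xi)$ for some $\xi>0$, then it can be achieved by adding to $f$ a function $v\mapsto\gamma(v(\xi))z$, where $\gamma\in\BBB$ and $z\in K'$ is arbitrarily small. So this open set is dense. By the Baire category theorem, some $f$ works for all pairs. Since $K'\subseteq G$, the map $(x(0),x')\mapsto(x(0)+f(x'),x')$ is a homeomorphism of $G^\kappa$. Thus we can assume that $\pi$ is injective on $D$, and similarly on $E$.

The points of $D\cup E$ have fewer than $\mathrm{cf}(\cc)$ coordinates in total. So there is $\alpha<\cc$ such that $(\kappa,D,E)=(\kappa_\alpha,D_\alpha,E_\alpha)$ and $D\cup E\subseteq G_\alpha^\kappa$. The homeomorphism obtained at stage $\alpha$ maps $D$ onto $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V=\ell_2$ for the first statement and $V=2^\omega$ for the second. We can assume that $X$ is contained in a compact $P\subseteq V$. Let $\BBB=\{\gamma_n:n\in\omega\}$, and define $\iota:P\longrightarrow K$ by $\iota(u)=\sum_n\gamma_n(u)w_{2n}$. This function is continuous. Since $\BBB$ separates points from finite sets, $\iota$ is injective and its range is linearly independent. In particular, $\iota$ is an embedding. Apply Theorem \ref{trace} with $F=\spn(\iota[X])$. Then $G\cap\iota[P]=F\cap\iota[P]=\iota[X]$, so $\iota[X]$ is closed in $G$.
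\end{proof}

\begin{remark}
The bound $\pp$ is optimal. It is shown in \cite{hrusakzamora} that $2^\kappa$ is not CDH for $\kappa\geq\pp$, and the same holds for $G^\kappa$ whenever $G$ has two distinct points $a,b$. Indeed, let $\{d_m:m\in\omega\}$ be dense in $G^\kappa$, and let $\{F_\xi:\xi<\kappa\}$ list a family as in the definition of $\pp$. For $m\leq n$, let $d_{m,n}(\xi)$ be $d_m(\xi)$ if $n\in F_\xi$ and $b$ otherwise. These points form a dense set, and no injective sequence of them converges to the constant function with value $a$. Add this function to the set. No homeomorphism maps the result onto a countable dense set in which every point is the limit of an injective sequence, and such sets are easily constructed.
\end{remark}

\section{Some consequences}

We will need the following two results (see Corollary 14 and Proposition 24 in \cite{medini1}).

\begin{theorem}[Medini]\label{medini}
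Products of zero-dimensional h-homogeneous spaces are h-homogeneous. If $X$ is zero-dimensional and $X^\omega\cong 2\times X^\omega$ then $X^\omega$ is h-homogeneous.
\end{theorem}

A dense subgroup $G$ of $2^\omega$ has an open subgroup $H$ of index $2$. So $G^\omega\cong 2^\omega\times H^\omega\cong 2\times G^\omega$, and $G^\omega$ is h-homogeneous by Theorem \ref{medini}.

By Corollary 16 in \cite{medini1}, every non-empty zero-dimensional space is a factor of a non-empty h-homogeneous one. The following is its counterpart for countable dense homogeneity.

\begin{corollary}\label{retract}
Every non-empty zero-dimensional space $X$ is a retract of a zero-dimensional group $Y$ such that $Y\cong Y^\omega$ and $Y$ is both h-homogeneous and CDH.
\end{corollary}

\begin{proof}
Let $Y=G^\omega$, where $G\subseteq 2^\omega$ is given by Theorem \ref{main}. Non-empty closed subsets of zero-dimensional spaces are retracts (see Theorem 7.3 in \cite{kechris}).
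\end{proof}

\begin{corollary}
There are $2^\cc$ pairwise non-homeomorphic CDH spaces of the form $X^\omega$, where $X\subseteq 2^\omega$.
\end{corollary}

\begin{proof}
There are $2^\cc$ pairwise non-homeomorphic subspaces of $2^\omega$, while each space has at most $\cc$ closed subsets.
\end{proof}

Analytic CDH spaces are completely Baire (see \cite{hrusakzamora}). Dobrowolski, Krupski and Marciszewski proved in \cite{dobrowolski} that CDH topological vector spaces are Baire. They also observed that the non-metrizable space $\mathbb{R}^{\omega_1}$ is CDH but not completely Baire if $\omega_1<\pp$. We obtain metrizable examples, with no additional assumptions.

\begin{corollary}
There exist a subgroup of $2^\omega$ and a linear subspace of $\ell_2$ that are Baire but not completely Baire, and all of whose countable powers are CDH.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $\mathbb{Q}$. Since $G^\omega$ is CDH, $G$ is Baire by Theorem 3.1 in \cite{hrusakzamora}.
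\end{proof}

The next lemma is a special case of a result from \cite{hernandez} (see also Section 4 in \cite{dobrowolski}). Applied to $\mathbb{Q}$ or to a Bernstein set, it shows that `retract' cannot be replaced by `factor' in Corollary \ref{retract}. For h-homogeneity alone there is no such obstruction (see Appendix A).

\begin{lemma}[Hern\'andez-Guti\'errez]\label{factor}
Assume that $B$ is crowded and contains no copy of $2^\omega$, while $Z$ does contain one. Then $B\times Z$ is not CDH.
\end{lemma}

\begin{proof}
Some countable dense subset of $B\times Z$ has a crowded subset with compact closure. On the other hand, there is a countable dense set on which the projection to $B$ is injective. It has no such subset, because the compact subsets of $B$ are scattered.
\end{proof}

We do not obtain a characterization of the spaces with a CDH infinite power. What we can show is that none is possible in terms of closed subspaces, even among h-homogeneous Baire groups. This is in contrast with the coanalytic case, where being Polish is equivalent to containing no closed copy of $\mathbb{Q}$ (see Corollary 21.21 in \cite{kechris}).

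\begin{corollary}
There exist zero-dimensional h-homogeneous Baire groups $Y$ and $Z$, each a retract of the other, such that $Y^\omega$ is CDH and $Z^\omega$ is not.
\end{corollary}

\begin{proof}
Let $B$ be a subgroup of $2^\omega$ that is a Bernstein set (see for example Theorem \ref{bernstein}). Apply Corollary \ref{retract} to $B$ to get $Y$, and let $Z=B^\omega\times Y$. Then $Y$ is a retract of $Z$, and $Z$ is a retract of $Y^\omega\times Y\cong Y$. The space $Z$ is h-homogeneous by Theorem \ref{medini}. Since $Y^\omega$ is CDH, $Y$ is Baire. Hence so is $Z$, as a product of second-countable Baire spaces (see \cite{oxtoby}). Finally, $Z^\omega\cong B\times Z^\omega$ is not CDH by Lemma \ref{factor}.
\end{proof}

\begin{question}
Which zero-dimensional spaces are factors of a non-empty CDH infinite power?
\end{question}

\section{A countable dense homogeneous Bernstein group}

Baldwin and Beaudoin constructed a CDH Bernstein set under a form of Martin's Axiom (see Theorem 3.5 in \cite{baldwinbeaudoin}). After attempting to turn that example into a group, Agostini, Medini and Zdomskyy conjectured that every crowded Baire CDH group contains a copy of $2^\omega$. They proved this for groups of index $2$ in their completion (see Conjecture 4.2 and Theorem 4.4 in \cite{agostini}). We will show that the conjecture is false, and that Martin's Axiom is not needed.

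Throughout this section, $V=2^\omega$. Since its metric is an ultrametric, finite sums of contractions are contractions, and $\id+\varphi$ is an isometry of $V$ onto itself for every contraction $\varphi$. We can no longer put the whole range of $\varphi$ inside the group. Instead, we will make the values of $\varphi$ linearly independent, so that they can be added one at a time.

\begin{lemma}\label{independent}
Let $W$ be as in Lemma \ref{selection}, and let $B\subseteq\omega$ be infinite and almost disjoint from every $A_i$. Let $D$ and $E$ be countable dense subsets of $V$. Then there exist a subspace $M$ of type $B$ and a contraction $\varphi$ with values in $M$ such that $(\id+\varphi)[D]=E$ and
$$
\sum_{u\in F}\varphi(u)\notin W
$$
for every non-empty finite $F\subseteq V\setminus D$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{backandforth} with $\kappa=1$ and $G=V$ to get $\DDD$, then Lemma \ref{selection} to get $\langle z_j:j\in\omega\rangle$ and $M=M_0$. By discarding finitely many terms, we can assume that $k_0=0$. By Lemma \ref{perturbation}, the sum of an infinite subseries of $\sum_jz_j$ belongs to $M$ but not to $\spn\{z_j:j\in\omega\}$. So it does not belong to $W$.

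Now follow the proof of Lemma \ref{backandforth}, always choosing as $\gamma_n$ the characteristic function of the ball
$$
C_n=\{u\in V:\|u-p\|<\|d_i-p\|\textrm{ for all }i<n\},
$$
where $p$ is the point considered at step $n$. Since $d_n\in C_n$, the ultrametric inequality gives
$$
C_n=\{u\in V:\|u-d_n\|<\|u-d_i\|\textrm{ for all }i<n\}.
$$

Let $F$ be as in the statement and fix $u\in F$. Since $D$ is dense and $u\notin D$, we have $u\in C_n$ for infinitely many $n$. Fix $i$ such that $d_i$ is closer to $u$ than every other point of $F$ is. If $n>i$ and $u\in C_n$ then $C_n$ is a ball centered at $u$ that misses $d_i$, so $C_n\cap F=\{u\}$. Therefore $\sum_{v\in F}\varphi(v)$ is the sum of an infinite subseries of $\sum_jz_j$.
\end{proof}

\begin{theorem}\label{bernstein}
There exists a subgroup $G$ of $2^\omega$ that is a Bernstein set and CDH. Furthermore, countable dense homogeneity is witnessed by isometries, and $G$ is not h-homogeneous.
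\end{theorem}

\begin{proof}
List the pairs of countable dense subsets of $V$ as $(D_\alpha,E_\alpha)$ for $\alpha<\cc$, so that each appears cofinally often. List as $f_\alpha:K_\alpha\longrightarrow V$ for $\alpha<\cc$ the continuous functions whose domain is a copy of the Cantor set in $V$. Call a function $f$ \emph{expanding} if $\|f(u)-f(v)\|>\|u-v\|$ for all distinct $u,v$ in its domain. Fix pairwise almost disjoint infinite sets $B_\alpha\subseteq\omega$ for $\alpha<\cc$.

We will construct increasing sequences of subgroups $G_\alpha$ and of subsets $Y_\alpha$ of $V$, subspaces $M_\alpha$ of type $B_\alpha$, and contractions $\varphi_\alpha$ with values in $M_\alpha$. Write $g_\alpha=\id+\varphi_\alpha$. The following conditions will hold for every $\alpha<\cc$.
\begin{enumerate}
\item $G_\alpha$ and $Y_\alpha$ are disjoint and have size at most $|\alpha|+\omega$.
\item $g_\beta[G_\alpha]=G_\alpha$ for every $\beta<\alpha$.
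\item The vectors $\varphi_\beta(u)$, indexed by the pairs $(\beta,u)$ such that $\beta<\alpha$ and $u\in V\setminus D_\beta$, form a linearly independent family.
\end{enumerate}
Let $G_0$ be a countable dense subgroup and $Y_0=\varnothing$. Take unions at limit stages. Now assume that $G_\alpha$ and $Y_\alpha$ are given. If $D_\alpha\cup E_\alpha\nsubseteq G_\alpha$, redefine $D_\alpha=E_\alpha=G_0$.

By (3), each vector can be written in at most one way as $\sum_{(\beta,u)\in F}\varphi_\beta(u)$, where $F$ is a finite set of pairs as in (3). By closing off in $\omega$ steps, we find a subgroup $N\supseteq G_\alpha\cup Y_\alpha$ of size at most $|\alpha|+\omega$ with the following properties.
\begin{enumerate}
\item[(a)] $g_\beta[N]\subseteq N$ for every $\beta<\alpha$.
\item[(b)] If $F$ is as above and $\sum_{(\beta,u)\in F}\varphi_\beta(u)\in N$, then $u\in N$ for every $(\beta,u)\in F$.
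\end{enumerate}
Apply Lemma \ref{independent} to $W=N+\sum_{\beta<\alpha}M_\beta$, $B_\alpha$, $D_\alpha$ and $E_\alpha$ to get $M_\alpha$ and $\varphi_\alpha$. Then $g_\alpha[D_\alpha]=E_\alpha$, and (3) holds for $\alpha+1$.

Let $\Psi$ consist of the contractions $\varphi_\beta=\id+g_\beta$ and $\varphi_\beta\circ g_\beta^{-1}=\id+g_\beta^{-1}$ for $\beta\leq\alpha$. Let $\TTT_0=\varnothing$, and let $\TTT_{n+1}$ consist of the functions
$$
\tau=\varepsilon\cdot\id+a+\sum_{i<k}\psi_i\circ\tau_i,\eqno(*)
$$
where $\varepsilon\in\{0,1\}$, $a\in G_\alpha$, $k\in\omega$, $\psi_i\in\Psi$ and $\tau_i\in\TTT_n$. These sets increase with $n$. Their union $\TTT$ has size at most $|\alpha|+\omega$. It is closed under sums and under composition on the left with elements of $\Psi$. By induction, the function $(*)$ is a contraction if $\varepsilon=0$ and an isometry if $\varepsilon=1$.

Choose $y\in K_\alpha$ such that $\tau(y)\notin N$ for every isometry $\tau\in\TTT$. If $f_\alpha$ is expanding, also require that $f_\alpha(y)\neq\tau(y)$ for every $\tau\in\TTT$. An expanding function agrees with a $1$-Lipschitz function at no more than one point, so fewer than $\cc$ points are excluded. Set
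$$
G_{\alpha+1}=\{\tau(y):\tau\in\TTT\}.
$$
This is a subgroup that contains $G_\alpha\cup\{y\}$ and satisfies (2).

We claim that $G_{\alpha+1}\cap N=G_\alpha$. We will show by induction on $n$ that $\tau(y)\in G_\alpha$ whenever $\tau\in\TTT_n$ and $\tau(y)\in N$. So let $\tau\in\TTT_{n+1}$ be as in $(*)$, with $\tau(y)\in N$. Then $\varepsilon=0$ by the choice of $y$. For each $i<k$ we can write
$$
\psi_i(\tau_i(y))=\varphi_{\beta_i}(u_i),\quad\textrm{where }\tau_i(y)\in\{u_i,g_{\beta_i}(u_i)\}.
$$
If $u_i\in D_{\beta_i}$ then this summand belongs to $D_{\beta_i}+E_{\beta_i}\subseteq G_\alpha$. Remove all such summands, then cancel in pairs the summands that have the same $(\beta_i,u_i)$. The sum of the remaining ones differs from $\tau(y)$ by an element of $G_\alpha$, so it belongs to $N$. In particular, the sum of the remaining ones with $\beta_i=\alpha$ belongs to $W$. By the choice of $\varphi_\alpha$, there are none of those. So (b) shows that $u_i\in N$ for each remaining $i$, and (a) shows that $\tau_i(y)\in N$. By the inductive hypothesis, $\tau_i(y)\in G_\alpha$. Since $\beta_i<\alpha$, condition (2) gives $\psi_i(\tau_i(y))\in G_\alpha$. Therefore $\tau(y)\in G_\alpha$, and the claim is proved.

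It follows that $G_{\alpha+1}\cap Y_\alpha=\varnothing$. Obtain $Y_{\alpha+1}$ by adding to $Y_\alpha$ a point of $K_\alpha\setminus G_{\alpha+1}$, and also the point $f_\alpha(y)$ if $f_\alpha$ is expanding. Then (1) holds for $\alpha+1$, and the construction is complete.

Let $G=\bigcup_{\alpha<\cc}G_\alpha$. Each $K_\alpha$ meets both $G$ and its complement, so $G$ is a Bernstein set. Let $D$ and $E$ be countable dense subsets of $G$. Since $\mathrm{cf}(\cc)>\omega$, the pair $(D,E)$ is listed at some stage $\alpha$ such that $D\cup E\subseteq G_\alpha$. Then $g_\alpha$ restricts to an isometry of $G$ onto itself that maps $D$ onto $E$.

Finally, we will rule out h-homogeneity by means of the Haar measure $\mu$, an idea that goes back to \cite{vandouwen}. Let $U=\{x\in V:x(0)=0\}$, and assume that $f$ maps $U\cap G$ continuously onto $G$. Extend it to a continuous $f:S\longrightarrow V$, where $S$ is a $G_\delta$ set and $U\cap G\subseteq S\subseteq U$. Given an open graph on a Polish subspace of $2^\omega$, either the subspace is a countable union of sets with no edges, or it contains a Cantor set all of whose pairs are edges (see \cite{feng}). Apply this to the graph on $S$ defined by $\|f(u)-f(v)\|>\|u-v\|$.

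In the second case, some restriction of $f$ is an expanding $f_\alpha$. Then there is $y\in U\cap G$ such that $f(y)\notin G$, which is impossible. In the first case, after taking relative closures and making them disjoint, we get a partition of $S$ into countably many Borel sets on which $f$ is $1$-Lipschitz. A $1$-Lipschitz function maps each ball into a ball of the same measure, so it does not increase outer measure. Hence $G\subseteq f[S]$ has outer measure at most $\mu(U)=1/2$. This is impossible as well, because Bernstein sets have outer measure $1$.
\end{proof}

\begin{remark}
By Theorem \ref{medini} and Lemma \ref{factor}, the power $G^\omega$ is h-homogeneous and not CDH. So passing to the infinite power exchanges the two properties.
\end{remark}

\appendix

\section{Factors of h-homogeneous spaces}

Here spaces are only assumed to be Tychonoff. The following answers both parts of the question that is asked after Corollary 16 in \cite{medini1}. Like Motorov's construction (see Theorem 15 in \cite{medini1}), it uses a product that absorbs its own factors.

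\begin{proposition}
Every non-empty space $X$ is a factor of a non-empty h-homogeneous space $Y$, and in fact $X\times Y\cong Y$. If $X$ is compact then $Y$ can be taken compact.
\end{proposition}

\begin{proof}
Let $\lambda$ be an infinite cardinal that is at least the weight of $X$. Let $\CCC$ be a set of representatives for the non-empty spaces of weight at most $\lambda$, keeping only the compact ones if $X$ is compact. Let $Y=\prod_{C\in\CCC}C^{\lambda^+}$. Then $C\times Y\cong Y$ for every $C\in\CCC$, so $X\times Y\cong Y$.

Let $U$ be a non-empty clopen subset of $Y$. A maximal pairwise disjoint family of non-empty basic open subsets of $U$ has size at most $\lambda$ (see Theorem 2.3.17 in \cite{engelking}), and $U$ is the closure of its union. So $U$ depends on at most $\lambda$ coordinates. The projection of $U$ on these coordinates is homeomorphic to some $C\in\CCC$, and the product over the other coordinates is homeomorphic to $Y$. Therefore $U\cong C\times Y\cong Y$.
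\end{proof}

\end{document}
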